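\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Friedrichs-Faddeev Model With Kernels of Minimal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Dini condition on the modulus of continuity of the kernel is the exact
condition for existence and completeness of the wave operators in the Friedrichs model of finite
multiplicity. We also extend Faddeev's theorem on the singular spectrum to the critical H\"older
exponent $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda=[-1,1]$, let $\h$ be a separable Hilbert space with norm $|\cdot|$, and let $H_0$ be
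multiplication by $x$ in $\cH=L^2(\Lambda;\h)$. The Friedrichs-Faddeev model is the operator
$$
H=H_0+V,\qquad Vu(x)=\int_\Lambda v(x,y)u(y)\,dy .
$$
Here $v(x,y)$ is a compact operator on $\h$, $v(y,x)=v(x,y)^*$, and $v$ vanishes outside
$(-1,1)^2$. A \textit{modulus} is a continuous, concave, nondecreasing function
$\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. We call $v$ an \textit{$\omega$-kernel} if
$$
\|v(x,y)-v(x',y)\|\le\omega(|x-x'|)\quad\text{for all }x,x',y\in\R,
$$
and we write $v\in\cK_\omega$ if $v$ is a $C\omega$-kernel for some $C$. The wave operators are the
strong limits $W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$. They are complete if their ranges
equal the absolutely continuous subspace $\cH_{\rm ac}(H)$. See \cite[Chapter~4]{y} for background.

Friedrichs \cite{f1,f2} proved that $H$ is unitarily equivalent to $H_0$ when $v$ is small in a
H\"older norm. The basic result for large kernels is due to Faddeev \cite{fad}:
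\begin{equation}\label{faddeev}
v\in\cK_{t^\alpha},\ \alpha>\tfrac12\quad\Rightarrow\quad
\begin{cases}
W_\pm\text{ exist and are complete},\\
\sigma_{\rm sc}(H)=\emptyset\text{ and }\sigma_{\rm p}(H)\text{ is finite}.
\end{cases}
\end{equation}
Completeness, and the fact that the singular spectrum lies in a closed null set, survive for every
$\alpha>0$; compare \cite{kk,y}. The second conclusion in \eqref{faddeev} does not: Pavlov and Petras
\cite{pp} found counterexamples of rank one for every $\alpha<\frac12$.

The singular spectrum was studied further by Naboko \cite{n}, Naboko-Yakovlev \cite{ny}, and
Dyn'kin-Naboko-Yakovlev \cite{dny}, who identified $\sqrt t$ as the borderline modulus for its
finiteness. These works concern nonnegative perturbations of trace class, with the regularity imposed
on a square root of $V$ or, what is the same, on a mixed second difference of $v$. Faddeev's class is
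much larger. For $\alpha\le\frac12$, even a scalar kernel in $\cK_{t^\alpha}$ need not define a trace
class operator.

This leaves two questions about the model. How much regularity does its scattering theory require?
And does \eqref{faddeev} hold for general kernels when $\alpha=\frac12$? To our knowledge, neither
has been answered. The answer to the first is the Dini condition,
\begin{equation}\label{dini}
\Omega(1)<\infty,\quad\text{where }\Omega(r)=\int_0^r\frac{\omega(t)}t\,dt .
\end{equation}

\begin{theorem}\label{wave}
If $\omega$ obeys \eqref{dini} and $\dim\h<\infty$, then the wave operators exist and are complete
for every $v\in\cK_\omega$. If $\omega$ does not obey \eqref{dini}, there is a scalar kernel in
$\cK_\omega$ for which neither wave operator exists.
\end{theorem}

The next theorem places no restriction on $\h$. Part (c) answers the second question.

\begin{theorem}\label{sing}
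Let $v$ be an $\omega$-kernel and assume \eqref{dini}. Then there is a compact set $\Sigma$ of
Lebesgue measure zero outside of which $H$ is purely absolutely continuous. Moreover:
\begin{itemize}
\item[(a)] If $\Omega(1)<\frac12$, then $\Sigma$ is empty.
\item[(b)] If $\omega(t)=Ct^\alpha$ with $0<\alpha<\frac12$, then the $\delta$-neighborhood of
$\Sigma$ has measure $O(\delta^{2\alpha})$. In particular, $\Sigma$ has upper Minkowski dimension at
most $1-2\alpha$.
\item[(c)] If $\omega(t)=C\sqrt t$, then $\Sigma$ is finite. Thus $H$ has no singular continuous
spectrum and only finitely many eigenvalues. Each of them has finite multiplicity.
\end{itemize}
\end{theorem}

Together, Theorems~\ref{wave} and \ref{sing}(a) give Friedrichs' theorem under the optimal
hypothesis: if $\dim\h<\infty$ and $\Omega(1)<\frac12$, then $H$ is unitarily equivalent to $H_0$.
Our last result describes what can happen beyond the two thresholds.

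\begin{theorem}\label{ex}
Let $\h=\C$.
\begin{itemize}
\item[(a)] If $\omega(t)/\sqrt t\to\infty$ as $t\to0$, there is a kernel of rank one in $\cK_\omega$
for which $H$ has singular continuous spectrum.
\item[(b)] If $\int_0^{1}\omega(t)^2\log(1/t)\,\frac{dt}t=\infty$, there is a kernel in $\cK_\omega$
for which $H$ has no absolutely continuous spectrum in $[-\frac12,\frac12]$.
\end{itemize}
\end{theorem}

For example, let $\dim\h<\infty$ and $\omega(t)=(\log\frac1t)^{-\gamma}$ near zero. Then the wave
operators are complete when $\gamma>1$, while for $0<\gamma\le1$ an entire interval of absolutely
continuous spectrum may be lost. We do not decide whether the absolutely continuous spectrum is stable
when \eqref{dini} fails but the integral in Theorem~\ref{ex}(b) converges. Nor do we decide whether
\eqref{dini} gives completeness when $\dim\h=\infty$.

The classical proofs apply Cauchy integrals to the kernel and lose regularity in doing so. We work
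with difference quotients in $L^1$ instead. In Section~2 this yields an operator that intertwines
$H$ and $H_0$ modulo the trace class. Section~3 defines $\Sigma$ and contains the a priori
estimates. In Section~4 we compare spectral resolutions at the scales $\delta$ and $\delta^2$ to
show that $\Sigma$ carries the singular part, and we estimate its size. Section~5 treats the
exponent $\frac12$, and Section~6 contains the examples.

Functions on $\Lambda$ are extended by zero. We write $\|\cdot\|_p$ for $L^p$ norms and $\|\cdot\|$
for $\|\cdot\|_2$. The pairing $\langle f,g\rangle$ is linear in $g$ and is used whenever its
integrand is integrable. The notation $a\lesssim b$ means $a\le Cb$. Note that $\omega(t)/t$ is
nonincreasing by concavity.

\section{Wave Operators Under the Dini Condition}

We recall Pearson's theorem \cite{p1}, \cite[Theorem~XI.7]{rs}. Let $A,B$ be self-adjoint operators,
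possibly in different spaces, and let $J$ be a bounded operator that maps the domain of $B$ into that
of $A$. If $AJ-JB$ extends to a trace class operator, then
$$
e^{itA}Je^{-itB}P_{\rm ac}(B)
$$
has strong limits as $t\to\pm\infty$, and their ranges lie in $\cH_{\rm ac}(A)$.

\begin{lemma}\label{inter}
Let $\dim\h<\infty$, let $v$ be an $\omega$-kernel, and assume \eqref{dini}. Then there is a compact
operator $K$ such that $H(1+K)-(1+K)H_0$ is of trace class.
\end{lemma}

\noindent\textit{Remark.} Dividing a kernel by $x-y$ is Friedrichs' device. Removing the resulting
singularity by subtracting the value on the diagonal is known in physics from the work of Noyes
\cite{noy} and Kowalski \cite{kow}. A similar subtraction is applied to the wave operators in
\cite{ir}. The point here is that the subtracted term has finite rank, so that we need to know
nothing about its regularity.

\begin{proof}
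Write $v=v_1+v_2$, where $v_1$ is obtained by mollifying $v$ in both variables. The operator $V_1$ on
$\cH$ with the smooth kernel $v_1$ is of trace class. In its first variable, $v_2$ has modulus of
continuity $\tilde\omega=\min\{2\omega,2\sup\|v_2\|\}$. Let $p(t)=\tilde\omega(|t|)/|t|$, which is
nonincreasing in $|t|$. By dominated convergence, we can choose the mollifier so that
$$
\sup_y\int_\Lambda p(x-y)\,dx\le2\int_0^1p(t)\,dt\le\tfrac12 .
$$
For $x\ne y$ in $\Lambda$, define
\begin{align*}
K_0(x,y)&=-\frac{v_2(x,y)-v_2(y,y)}{x-y},\\
K_{n+1}(x,y)&=-\int_\Lambda\frac{v_2(x,s)-v_2(y,s)}{x-y}\,K_n(s,y)\,ds .
\end{align*}
By induction, $\|K_n(x,y)\|\le2^{-n}p(x-y)$. Hence $K=\sum_nK_n$ obeys $\|K(x,y)\|\le2p(x-y)$. By the
Schur test, the part of this kernel with $|x-y|<r$ defines an operator whose norm tends to zero with
$r$. The remaining part is Hilbert-Schmidt. Therefore $K$ is compact.

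Let $\tau(x,y)=v_2(x,y)+\int_\Lambda v_2(x,s)K(s,y)\,ds$, a bounded function. Summing the recursion
gives $(x-y)K(x,y)=\tau(y,y)-\tau(x,y)$. Thus $(H_0+V_2)(1+K)-(1+K)H_0$ has the kernel
$$
(x-y)K(x,y)+\tau(x,y)=\tau(y,y).
$$
Since this does not depend on $x$, the rank is at most $\dim\h$. Adding $V_1(1+K)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of the first half of Theorem~\ref{wave}]
By Lemma~\ref{inter} and Pearson's theorem,
$$
e^{itH}(1+K)e^{-itH_0}\quad\text{and}\quad e^{itH_0}(1+K^*)e^{-itH}P_{\rm ac}(H)
$$
converge strongly as $t\to\pm\infty$. Since $K$ is compact, $Ke^{-itH_0}$ and
$K^*e^{-itH}P_{\rm ac}(H)$ tend to zero strongly. So the wave operators exist in both directions,
which is equivalent to existence and completeness of $W_\pm$.
\end{proof}

\section{Integrable Solutions and A Priori Estimates}

In Sections~3--5, $\h$ is arbitrary, $v$ is an $\omega$-kernel, and \eqref{dini} holds. For
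$u\in L^1=L^1(\Lambda;\h)$, we have
\begin{equation}\label{mod}
|Vu(x)-Vu(x')|\le\omega(|x-x'|)\|u\|_1,\qquad x,x'\in\R .
\end{equation}
For $\lambda\in\R$, define an operator on $L^1$ by
$$
A_\lambda u(x)=\frac{Vu(x)-Vu(\lambda)}{x-\lambda},\qquad x\in\Lambda .
$$
By \eqref{mod},
\begin{equation}\label{abound}
|A_\lambda u(x)|\le\frac{\omega(|x-\lambda|)}{|x-\lambda|}\|u\|_1,\qquad
\|A_\lambda u\|_1\le2\Omega(1)\|u\|_1 .
\end{equation}
The set in Theorem~\ref{sing} will be
$$
\Sigma=\{\lambda\in\R:N(\lambda)\ne\{0\}\},\qquad
N(\lambda)=\{\psi\in L^1:(x-\lambda)\psi+V\psi=0\}.
$$
Every $\psi\in N(\lambda)$ obeys $V\psi(\lambda)=0$. This is trivial if $\lambda\notin\Lambda$, and
for $\lambda\in\Lambda$ it is forced by the integrability of $\psi$. Hence $N(\lambda)$ is the kernel
of
$$
B_\lambda:L^1\to L^1\oplus\h,\qquad B_\lambda u=\bigl(u+A_\lambda u,\,Vu(\lambda)\bigr).
$$
We give the direct sum the sum norm. Note that $\ker(H-\lambda)\subseteq N(\lambda)$, with equality if
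$\lambda\notin\Lambda$. So $\Sigma$, $\Lambda$, and the spectrum of $H$ lie in $[-L,L]$, where
$L=\|H\|+1$.

\begin{lemma}\label{fred}
{\rm(a)} The set $\Sigma$ is compact. If $Z$ is compact and disjoint from $\Sigma$, then
$\|u\|_1\le C_Z\|B_\lambda u\|$ for all $\lambda\in Z$ and $u\in L^1$.

{\rm(b)} For each $\lambda$, the space $N(\lambda)$ is finite-dimensional, and
$\dist_{L^1}(u,N(\lambda))\le C_\lambda\|B_\lambda u\|$.

{\rm(c)} There are bounded functions $g_1,\dots,g_m\in\cH$ such that, for all $\lambda$ and $u$,
\begin{equation}\label{test}
\|A_\lambda u\|_1\le\tfrac12\|u\|_1+\max_j|\langle g_j,u\rangle| .
\end{equation}
\end{lemma}

\begin{proof}
Since $v$ is norm continuous with compact support and compact values, the vectors $Vu(x)$ with
$\|u\|_1\le1$ lie in a fixed compact subset of $\h$. Suppose that $\lambda_k\to\lambda$, that $u_k$
is bounded in $L^1$, and that $B_{\lambda_k}u_k\to0$. By \eqref{mod} and Arzel\`a-Ascoli, we may pass
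to a subsequence along which $Vu_k$ converges uniformly to some $f$. The functions
$A_{\lambda_k}u_k$ then converge to $(f(x)-f(\lambda))/(x-\lambda)$ for $x\ne\lambda$. They are
uniformly integrable by \eqref{abound}, so they converge in $L^1$. Hence $u_k$ converges in $L^1$ to
some $u$. We have $f=Vu$, and therefore $B_\lambda u=0$.

It follows that $\Sigma$ is closed and that the unit ball of $N(\lambda)$ is compact. The
inequalities in (a) and (b) follow by contradiction: apply the above to a sequence with
$\|u_k\|_1=1$ in case (a), and with $\dist(u_k,N(\lambda))=1$, $\|u_k\|_1\le2$ in case (b).

For (c), choose $r$ with $2\Omega(r)\le\frac14$. Splitting the integral at $|x-\lambda|=r$ gives
$\|A_\lambda u\|_1\le\frac14\|u\|_1+4r^{-1}\|Vu\|_\infty$. By \eqref{mod} and the compactness noted
above, there are finitely many points $x_i$ and a finite rank projection $\Pi$ in $\h$ with
$$
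\|Vu\|_\infty\le\tfrac r{16}\|u\|_1+\max_i|\Pi Vu(x_i)| .
$$
The coordinates of $\Pi Vu(x_i)$ have the form $\langle v(\cdot,x_i)e,u\rangle$ with $e\in\h$. We take
the $g_j$ to be large multiples of these functions $v(\cdot,x_i)e$.
\end{proof}

The next lemma controls $B_\lambda u$ in terms of $L^2$ data. The logarithm in it is harmless
because
\begin{equation}\label{logs}
\omega(\delta)\log(1/\delta)\le2\int_\delta^{\sqrt\delta}\frac{\omega(t)}t\,dt\to0
\quad\text{as }\delta\to0 .
\end{equation}

\begin{lemma}\label{apriori}
Let $|\lambda|\le L$, $0<\delta<\frac12$, and $\ell=\log(1/\delta)$. Suppose $(H-\lambda)u=\rho+g$,
where $u,\rho,g\in\cH$ and $g$ is bounded. Put
$Q=\delta^{1/2}\|u\|+\delta^{-1/2}\|\rho\|+\|g\|_\infty$. Then, with $C$ depending only on $L$,
\begin{align}
|Vu(\lambda)|&\le Q+\omega(\delta)\|u\|_1,\label{shell}\\
\|B_\lambda u\|&\le C\bigl(Q+\ell\|g\|_\infty+\ell|Vu(\lambda)|\bigr)+2\Omega(\delta)\|u\|_1 .
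\label{bulk}
\end{align}
\end{lemma}

\begin{proof}
The identity $Vu=\rho+g-(x-\lambda)u$ holds almost everywhere on $\R$. Averaging it over
$|x-\lambda|<\delta$, and using \eqref{mod} and Cauchy-Schwarz, we obtain \eqref{shell}. On the same
interval, the integrals of $|u|$ and $|A_\lambda u|$ are at most $(2\delta)^{1/2}\|u\|$ and
$2\Omega(\delta)\|u\|_1$, respectively. On the rest of $\Lambda$ we use
$$
u+A_\lambda u=\frac{\rho+g-Vu(\lambda)}{x-\lambda}.
$$
There the function $1/(x-\lambda)$ has $L^2$ norm at most $(2/\delta)^{1/2}$ and $L^1$ norm $O(\ell)$.
This proves \eqref{bulk}.
\end{proof}

\section{The Support of the Singular Part}

We first show that all singular spectrum comes from integrable solutions.

\begin{prop}\label{support}
The operator $H$ is purely absolutely continuous on $\R\setminus\Sigma$.
\end{prop}

\begin{proof}
Let $E$ be the spectral resolution of $H$. By inner regularity, it suffices to show that $E(Z)=0$ for
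every compact null set $Z\subseteq[-L,L]\setminus\Sigma$. Let $\eta=E(Z)\eta$.

Put $\delta_k=2^{-2^k}$, and let $\mathcal I_k$ be the set of half-open dyadic intervals of length
$\delta_k$ that meet $Z$. For $I\in\mathcal I_k$, choose $\lambda_I\in I\cap Z$ and put
$\eta_I=E(I)\eta$. Define
$$
S_k=\sum_{I\in\mathcal I_k}\|\eta_I\|_1,\qquad
a_k=\sum_{I\in\mathcal I_k}|V\eta_I(\lambda_I)|,\qquad
q_k=2\delta_k^{1/2}\sum_{I\in\mathcal I_k}\|\eta_I\| .
$$
Since $\|\eta\|_1\le S_k$, it is enough to prove $S_k\to0$. As $Z$ is a compact null set and the
$\eta_I$ are orthogonal,
$$
q_k\le2(\delta_k\,\#\mathcal I_k)^{1/2}\|\eta\|\to0 .
$$
We apply Lemma~\ref{apriori} with $u=\eta_I$, $\lambda=\lambda_I$, $\delta=\delta_k$, and $g=0$. Then
$\|\rho\|\le\delta_k\|\eta_I\|$, so $Q\le2\delta_k^{1/2}\|\eta_I\|$. Combine \eqref{bulk} with
Lemma~\ref{fred}(a), absorb the term containing $\Omega(\delta_k)$, and sum over $I$. For large $k$,
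this gives
\begin{equation}\label{sk}
S_k\lesssim q_k+2^ka_k .
\end{equation}
Summing \eqref{shell} gives $a_k\le q_k+\omega(\delta_k)S_k$. The numbers
$\theta_k=2^k\omega(\delta_k)$ are summable, since
$\theta_k\lesssim\Omega(\delta_{k-1})-\Omega(\delta_k)$. In particular, they tend to zero, so
\eqref{sk} implies $a_k\lesssim q_k\to0$.

To use \eqref{sk}, we need the stronger statement $2^ka_k\to0$. We obtain it by comparing consecutive
scales. Each $\eta_I$ with $I\in\mathcal I_k$ is the sum of the $\eta_{I'}$ with
$I'\in\mathcal I_{k+1}$ and $I'\subset I$. For such $I'$, we have
$|\lambda_I-\lambda_{I'}|\le\delta_k$. Hence, by \eqref{mod} and \eqref{sk},
$$
a_k\le a_{k+1}+\omega(\delta_k)S_{k+1}\le(1+C\theta_k)a_{k+1}+C\omega(\delta_k).
$$
We iterate this inequality. Since $\prod_j(1+C\theta_j)<\infty$ and $a_j\to0$, the result is
$$
a_k\lesssim\sum_{j\ge k}\omega(\delta_j)\le2^{-k}\sum_{j\ge k}\theta_j .
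$$
Thus $2^ka_k\to0$, and $S_k\to0$ by \eqref{sk}.
\end{proof}

To bound the size of $\Sigma$, we show that the resolvent is large above each of its points. As in the
study of special perturbations in \cite{pp,n}, the conclusion then comes from a weak type inequality:
if $F(z)=\int(x-z)^{-1}d\mu(x)$ for a finite complex measure $\mu$, then
\begin{equation}\label{weak}
\Bigl|\Bigl\{x\in\R:\sup_{\delta>0,\ |\lambda-x|<\delta}|F(\lambda+i\delta)|>s\Bigr\}\Bigr|
\lesssim\frac{\|\mu\|}s .
\end{equation}

\begin{prop}\label{size}
The set $\Sigma$ has measure zero. If $\omega(t)=Ct^\alpha$ with $0<\alpha<\frac12$, its
$\delta$-neighborhood has measure $O(\delta^{2\alpha})$.
\end{prop}

\begin{proof}
Let $\lambda\in\Sigma$ and $z=\lambda+i\delta$. With the $g_j$ from Lemma~\ref{fred}(c), put
$$
M=\max_{i,j}|\langle g_i,(H-z)^{-1}g_j\rangle|,\qquad b=(1+M)^{1/2},\qquad\ell=\log(1/\delta).
$$
In what follows, $\delta$ is small and all constants are independent of $\lambda$ and $\delta$.

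Take $\psi\in N(\lambda)$ with $\|\psi\|_1=1$. Since $\psi=-A_\lambda\psi$, \eqref{test} shows that
$|\langle g,\psi\rangle|\ge\frac12$ for some $g\in\{g_1,\dots,g_m\}$. Let $u=(H-z)^{-1}g$. Then
$\delta\|u\|^2=\operatorname{Im}\langle g,u\rangle\le M$, so Lemma~\ref{apriori} applies with
$\rho=i\delta u$ and $Q\lesssim b$. By \eqref{test}, $\|u\|_1\le2\|B_\lambda u\|+2M$. Inserting
\eqref{bulk} and \eqref{shell}, and absorbing small terms by means of \eqref{logs}, we find
\begin{equation}\label{ubound}
\|u\|_1\lesssim\ell b+b^2,\qquad|Vu(\lambda)|\lesssim b+\omega(\delta)b^2 .
\end{equation}
From $(x-z)u=g-Vu$, we also get
$$
|u(x)|\le\frac{\|g\|_\infty+|Vu(\lambda)|+\omega(|x-\lambda|)\|u\|_1}{|x-z|}.
$$
In particular, $u$ is bounded, and Fubini's theorem gives
$$
\langle\psi,g\rangle=\langle(x-\lambda)\psi+V\psi,u\rangle-i\delta\langle\psi,u\rangle
=-i\delta\langle\psi,u\rangle .
$$
Now $|\psi(x)|\le\omega(|x-\lambda|)/|x-\lambda|$. Together with \eqref{ubound}, this yields
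\begin{equation}\label{lower}
1\lesssim\sigma_1(\delta)\bigl(b+\omega(\delta)b^2\bigr)+\sigma_2(\delta)\bigl(\ell b+b^2\bigr),
\qquad\sigma_p(\delta)=\int_0^{2L}\frac{\delta\,\omega(t)^p}{t(t+\delta)}\,dt .
\end{equation}

By dominated convergence, $\sigma_1(\delta)\to0$. Splitting the integral at $t=\sqrt\delta$ gives
$\sigma_2(\delta)\lesssim\omega(\sqrt\delta)+\sqrt\delta$, so $\ell\sigma_2(\delta)\to0$ by
\eqref{logs}. Hence \eqref{lower} forces $M\to\infty$ as $\delta\to0$, and \eqref{weak} shows that
$|\Sigma|=0$.

In the H\"older case, $\sigma_p(\delta)\lesssim\delta^{p\alpha}$ for $p=1,2$. Then \eqref{lower}
becomes $1\lesssim\delta^\alpha b+\delta^{2\alpha}b^2$, so that $M\gtrsim\delta^{-2\alpha}$ for every
$\lambda\in\Sigma$. The assertion follows from \eqref{weak}, applied to each of the $m^2$ matrix
elements.
\end{proof}

\section{Finiteness at the Exponent One Half}

In this section $\omega(t)=C\sqrt t$. By \eqref{mod} and \eqref{abound}, every $\psi\in N(\lambda)$
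obeys
\begin{equation}\label{half}
|V\psi(x)|\lesssim|x-\lambda|^{1/2}\|\psi\|_1,\qquad|\psi(x)|\lesssim|x-\lambda|^{-1/2}\|\psi\|_1 .
\end{equation}
So $\psi$ may fail to be square integrable, by a logarithm. However, solutions for different energies
are still orthogonal. Indeed, if $\phi\in N(\lambda)$, $\psi\in N(\lambda')$, and
$\lambda\ne\lambda'$, then $|\phi||\psi|$ is integrable and
\begin{equation}\label{orth}
(\lambda'-\lambda)\langle\phi,\psi\rangle=-\langle V\phi,\psi\rangle+\langle\phi,V\psi\rangle=0 .
\end{equation}
We use this twice: first to show that a solution at an accumulation point of $\Sigma$ lies in $L^2$,
and then to show that it vanishes.

\begin{prop}\label{finite}
If $\omega(t)=C\sqrt t$, then $\Sigma$ is finite.
\end{prop}

\begin{proof}
Otherwise there are $\lambda\in\Sigma$, $\epsilon\in\{-1,1\}$, and points
$\lambda_k=\lambda+\epsilon d_k\in\Sigma$ with $d_k\downarrow0$. Choose $\psi_k\in N(\lambda_k)$ with
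$\|\psi_k\|_1=1$. We write $d=d_k$ and $t=x-\lambda$.

We first approximate $\psi_k$ by an element of $N(\lambda)$. By \eqref{half},
$|V\psi_k(\lambda)|\lesssim\sqrt d$. Moreover,
$\psi_k+A_\lambda\psi_k=A_\lambda\psi_k-A_{\lambda_k}\psi_k$. On $|t|\le2d$, both terms on the right
have $L^1$ norm $O(\sqrt d)$. For $|t|>2d$, their difference is
$$
V\psi_k(x)\Bigl(\frac1t-\frac1{x-\lambda_k}\Bigr)-\frac{V\psi_k(\lambda)}t
=O\bigl(d|t|^{-3/2}+\sqrt d\,|t|^{-1}\bigr).
$$
Thus $\|B_\lambda\psi_k\|\lesssim\sqrt d\log(1/d)$. By Lemma~\ref{fred}(b), there are
$\phi_k\in N(\lambda)$ with
$$
\|\psi_k-\phi_k\|_1\lesssim\sqrt d\log(1/d).
$$
After passing to a subsequence, $\phi_k\to\phi\in N(\lambda)$ in $L^1$, and $\|\phi\|_1=1$. By
\eqref{half}, the convergence also holds pointwise for $x\ne\lambda$.

Next, \eqref{orth} gives $\langle\phi_k,A_{\lambda_k}\psi_k\rangle=-\langle\phi_k,\psi_k\rangle=0$.
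Therefore
\begin{equation}\label{almost}
|\langle\phi_k,A_{\lambda_k}\phi_k\rangle|
\lesssim\|\psi_k-\phi_k\|_1\int_\Lambda\frac{dx}{|t|^{1/2}|x-\lambda_k|^{1/2}}
\lesssim\sqrt d\log^2(1/d)\to0 .
\end{equation}
For $|t|\le2d$, we use $|A_{\lambda_k}\phi_k(x)|\lesssim|x-\lambda_k|^{-1/2}$. For $|t|>2d$, we use
$$
-A_{\lambda_k}\phi_k(x)=\frac t{x-\lambda_k}\,\phi_k(x)+\frac{V\phi_k(\lambda_k)}{x-\lambda_k}.
$$
Here $t/(x-\lambda_k)\ge\frac23$, and the last term is $O(\sqrt d/|t|)$. So \eqref{almost} implies
\begin{equation}\label{energy}
\int_{|t|>2d}|\phi_k|^2\,dx\lesssim o(1)+R_k(\phi_k),\qquad
R_k(f)=\int_\R\sqrt d\,|f(\lambda+ds)|\,w(s)\,ds,
\end{equation}
where $w(s)=|s-\epsilon|^{-1/2}$ for $|s|\le2$ and $w(s)=|s|^{-1}$ for $|s|>2$.

If $f\in N(\lambda)$, the integrand of $R_k(f)$ is at most a constant times
$\|f\|_1|s|^{-1/2}w(s)$, which is integrable. Hence $R_k(\phi)$ is bounded, and
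$R_k(\phi_k)=R_k(\phi)+o(1)$. By Fatou's lemma and \eqref{energy},
\begin{equation}\label{fatou}
\|\phi\|^2\lesssim\liminf_kR_k(\phi)<\infty .
\end{equation}
Now that $\phi\in L^2$, we have for every $T$
$$
\int_{|s|<T}d\,|\phi(\lambda+ds)|^2\,ds=\int_{|t|<Td}|\phi|^2\,dx\to0 .
$$
Thus the integrand of $R_k(\phi)$ tends to zero locally in measure, and $R_k(\phi)\to0$ by dominated
convergence. Then \eqref{fatou} gives $\phi=0$, which contradicts $\|\phi\|_1=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sing}]
The first assertion and part (b) follow from Lemma~\ref{fred}(a) and Propositions~\ref{support}
and \ref{size}. If $\Omega(1)<\frac12$, then $\|A_\lambda\|<1$ for all $\lambda$ by \eqref{abound},
so $\Sigma$ is empty. Part (c) follows from Proposition~\ref{finite}, Lemma~\ref{fred}(b), and the
inclusion $\ker(H-\lambda)\subseteq N(\lambda)$.
\end{proof}

\section{Optimality}

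From now on, $\h=\C$. Our first example is obtained by repeatedly splitting embedded eigenvalues in
two. Kiselev \cite{k} used this strategy for Schr\"odinger operators just beyond Coulomb decay.

\begin{proof}[Proof of Theorem~\ref{ex}{\rm(a)}]
Let $\varphi$ be real and $V=\langle\varphi,\cdot\rangle\varphi$. The spectral measure $\mu$ of
$\varphi$ with respect to $H$ has Cauchy transform $1-1/\Delta$, where
$$
\Delta(z)=1+\int\frac{\varphi(x)^2}{x-z}\,dx .
$$
A real zero $a\notin\supp\varphi$ of $\Delta$ is therefore an atom of $\mu$ of mass $1/\Delta'(a)>0$.

For $k\ge0$, choose a real even $b_k\in C_c^\infty(-\frac14,\frac14)$ with $\int b_k^2=1$, and let
$$
G_k(t)=t+\int\frac{b_k(s)^2}{s-t}\,ds .
$$
If $b_k$ is concentrated near $0$, then $G_k$ is close to $t-1/t$ away from $0$. So we can arrange
that $G_k$ has zeros $\pm\tau_k$ with $\frac12<\tau_k<\frac32$ and $|G_k'(\pm\tau_k)-2|<2^{-k}$.

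We construct real functions $\varphi_k\in C_c^\infty(-1,1)$, with associated $\Delta_k$ and $\mu_k$,
together with sets $\mathcal A_k$ of $2^k$ zeros of $\Delta_k$. The points $a\in\mathcal A_k$ will be
the centers of disjoint closed intervals $I_a\subset(-1,1)\setminus\supp\varphi_k$ of total length at
most $2^{-k}$. To start, take $\varphi_0$ supported in $(-1,0)$ and normalized so that
$\Delta_0(\frac12)=0$, and let $\mathcal A_0=\{\frac12\}$. Given $\varphi_k$, put
$$
\varphi_{k+1}(x)=\varphi_k(x)+\sum_{a\in\mathcal A_k}\bigl(r\Delta_k'(a)\bigr)^{1/2}\,
b_k\Bigl(\frac{x-a}r\Bigr),
$$
where $r=r_k$ is small. The summands have disjoint supports. Hence, as $r\to0$,
$$
\frac{\Delta_{k+1}(a+rt)}{r\Delta_k'(a)}\to G_k(t)\quad\text{locally uniformly in }
\C\setminus[-\tfrac14,\tfrac14].
$$
For small $r$, it follows that $\Delta_{k+1}$ has real zeros $a^\pm=a\pm r(\tau_k+o(1))$ with
\begin{equation}\label{split}
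\Delta_k'(a)\le\Delta_{k+1}'(a^\pm)\le(2+2^{-k})\Delta_k'(a).
\end{equation}
These zeros form $\mathcal A_{k+1}$, and we choose $I_{a^\pm}\subset I_a\cap[a-2r,a+2r]$. The modulus
of continuity of $\varphi_{k+1}-\varphi_k$ is at most $C_k\min\{h,r\}^{1/2}$ at distance $h$, with
$C_k$ independent of $r$. Since $\omega(t)/\sqrt t\to\infty$, we can take $r$ so small that this is at
most $2^{-k}\omega(h)$ for all $h$. Then $\varphi_k$ converges uniformly to some $\varphi$, the kernel
$\varphi(x)\varphi(y)$ lies in $\cK_\omega$, and $\mu_k\to\mu$ weakly.

Let $Z_k=\bigcup_{a\in\mathcal A_k}I_a$ and $Z=\bigcap_kZ_k$, which is a null set. By \eqref{split},
$$
\mu_k(\mathcal A_k)\ge c:=\Delta_0'(\tfrac12)^{-1}\prod_{j\ge0}(1+2^{-j-1})^{-1}>0 .
$$
Each $Z_j$ is closed and contains $\mathcal A_k$ for $k\ge j$. Therefore $\mu(Z_j)\ge c$, and so
$\mu(Z)\ge c$.

Finally, let $\lambda\in Z$. For every $k$, there is $a\in\mathcal A_k$ with $|\lambda-a|\le2r_k$. The
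summand added at $a$ contributes at least $\Delta_k'(a)/9\ge\Delta_0'(\frac12)/9$ to
$\int\varphi^2(x-\lambda)^{-2}dx$. This integral is therefore infinite. An eigenfunction for $\lambda$
would be a multiple of $\varphi/(x-\lambda)$, so $\lambda$ is not an eigenvalue. Thus the restriction
of $\mu$ to $Z$ is nonzero and singular continuous.
\end{proof}

The other two examples are constructed on $L^2(\R)$ and then localized. Let $X$ be multiplication by
$x$ and $P=-i\,d/dx$. In the Fourier variable $\xi$, we have $X=i\,d/d\xi$. Fix a real even
$\beta\in C_c^\infty(-2,2)$ with $\beta=1$ on $[-1,1]$ and $\int\beta=0$, and put
$\beta_n(\xi)=\beta(2^{-n}\xi)$. The operator $\beta_n'(P)$ has the kernel $\kappa(2^n(x-y))$, where
$\kappa(s)=\frac1{2\pi}\int\beta'(\xi)e^{is\xi}d\xi$. This is a Schwartz function with
$\kappa(0)=\kappa'(0)=0$, so
\begin{equation}\label{kappa}
\sup_t\sum_{n\ge1}\bigl(|\kappa(2^nt)|+|\kappa'(2^nt)|\bigr)<\infty .
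\end{equation}
Fix also real $\zeta,\chi\in C_c^\infty(-1,1)$ with $\zeta=1$ on $[-\frac12,\frac12]$ and $\chi=1$ on
$\supp\zeta$. We regard multiplication by $\zeta$ as a map between $L^2(\R)$ and $\cH$.

\begin{lemma}\label{local}
Let $\tilde V$ be a bounded self-adjoint operator on $L^2(\R)$. Suppose it is a norm convergent sum of
operators $c\,e^{iNX}\beta_n'(P)e^{iN'X}$, where $N,N'\in\R$ and the sum of the numbers $|c|2^{-n}$ is
finite. Put $\tilde H=X+\tilde V$ and $V=\chi\tilde V\chi$. Then $H\zeta-\zeta\tilde H$ is of trace
class. If $\tilde V$ has a bounded kernel with modulus of continuity $O(\omega)$, then
$v\in\cK_\omega$.
\end{lemma}

\begin{proof}
We have $H\zeta-\zeta\tilde H=\chi[\tilde V,\zeta]$. It thus suffices to show that
$[\beta_n'(P),\zeta]$ has trace norm $O(2^{-n})$. In the Fourier variable, its kernel is a multiple of
$(\beta_n'(\xi)-\beta_n'(\xi'))\hat\zeta(\xi-\xi')$. This function and its $\xi$-derivative are
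$$
O\bigl(4^{-n}(1+2^{-n}|\xi|)^{-2}(1+|\xi-\xi'|)^{-2}\bigr).
$$
The trace norm of a kernel on a unit square is bounded by a constant times the $L^2$ norms of the
kernel and its $\xi$-derivative, because the embedding $H^1(0,1)\subset L^2(0,1)$ is Hilbert-Schmidt.
Summing over unit squares gives the claim. The last assertion holds because $h\lesssim\omega(h)$ for
$h\le2$.
\end{proof}

When \eqref{dini} fails, the obstruction to existence is a divergent phase, as in Coulomb scattering
\cite{d}.

\begin{proof}[Proof of the second half of Theorem~\ref{wave}]
Let $w_n=\omega(2^{-n})$, so that $\sum w_n=\infty$, and put
$$
\Phi(\xi)=\sum_{n\ge1}w_n(1-\beta_n(\xi)).
$$
This function is smooth and even. As $|\xi|\to\infty$, we have $\Phi(\xi)\to\infty$ and
$\Phi'(\xi)\to0$. Let $\tilde V=\Phi'(P)$. Its kernel is $-\sum_nw_n\kappa(2^n(x-y))$, which is
bounded by \eqref{kappa}.

Let $2^{-j-1}<h\le2^{-j}$. Since $2^nw_n$ is nondecreasing, \eqref{kappa} shows that the sum over
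$n\le j$ has derivative $O(2^jw_j)$. The sum over $n>j$ is $O(w_j)$. So the modulus of continuity at
distance $h$ is $O(\omega(h))$, and Lemma~\ref{local} applies.

We have $\tilde H=GXG^*$ with $G=e^{i\Phi(P)}$. In particular, $\tilde H$ is absolutely continuous.
Let $f\ne0$ be supported in $[-\frac12,\frac12]$. Since $\Phi(\xi-t)-\Phi(t)\to0$ for each $\xi$ as
$|t|\to\infty$,
$$
e^{-it\tilde H}Gf=Ge^{-itX}f=e^{-itX}e^{i\Phi(P-t)}f=e^{i\Phi(t)}e^{-itX}f+o(1).
$$
By Pearson's theorem, $e^{itH}\zeta e^{-it\tilde H}Gf$ converges as $t\to\pm\infty$. Hence so does
$e^{i\Phi(t)}e^{itH}e^{-itH_0}f$. These vectors have norm $\|f\|$, and $e^{i\Phi(t)}$ has no limit.
Thus $e^{itH}e^{-itH_0}f$ has no limit either.
\end{proof}

In the last example, the spectral measures are built from Riesz products, somewhat as for the sparse
potentials of \cite{p2}. Recall from \cite[\S V.7]{z} that if the $N_i$ are positive integers with
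$N_{i+1}\ge3N_i$, and $-1\le s_i\le1$ with $\sum s_i^2=\infty$, then the measures
$\prod_{i\le k}(1+s_i\cos N_ix)\,dx$ converge vaguely to a singular measure.

\begin{proof}[Proof of Theorem~\ref{ex}{\rm(b)}]
Let $N_k=2^{2^{k+1}+3}$ and $e_k=\omega(1/N_k)-\omega(1/N_{k+1})$. The hypothesis implies
$\sum_k4^k\omega(1/N_k)^2=\infty$. Since
$$
2^k\omega(1/N_k)=\sum_{j\ge k}2^{k-j}\,2^je_j,
$$
Young's inequality gives $\sum_k4^ke_k^2=\infty$. For $k\ge3$, let $c_k=\min\{e_k,2^{-k-1}\}$ if
$e_k\ge4^{-k}$, and let $c_k=0$ otherwise. Put
$$
\Theta_k=c_k\sum_{n=2^k+5}^{2^{k+1}}\beta_n,\qquad\vartheta_k=(2^k-4)c_k .
$$
Then $0\le\vartheta_k\le\frac12$ and $\sum\vartheta_k^2=\infty$. The function $\Theta_k$ is supported
in $|\xi|<N_k/4$ and equals $\vartheta_k$ for $|\xi|\le4N_{k-1}$.

Let $U_k$ be the unitary operator that rotates the vector $(\hat f(\xi),\hat f(\xi+N_k))$ by the angle
$\Theta_k(\xi)$ for $|\xi|<N_k/4$ and leaves all other values of $\hat f$ unchanged. Since
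$X=i\,d/d\xi$, we find
$$
U_kXU_k^*=X+V_k,\qquad V_k=-i\bigl(e^{iN_kX}\Theta_k'(P)-\Theta_k'(P)e^{-iN_kX}\bigr).
$$
We have $\|V_k\|\lesssim c_k$, so $\tilde V=\sum_{k\ge3}V_k$ converges in norm.

By \eqref{kappa}, the kernel of $V_k$ is $O(c_k)$ and its $x$-derivative is $O(c_kN_k)$. Given $h>0$,
the sum of the $c_k$ with $N_k\ge1/h$ is at most $\omega(h)$, by telescoping. The nonzero numbers
$c_kN_k$ lie between $4^{-k}N_k$ and $N_k$. Their sum over $N_k<1/h$ is therefore at most a constant
times the last one, and this is at most $N_k\omega(1/N_k)\le\omega(h)/h$. Hence the kernel of
$\tilde V$ is bounded and has modulus of continuity $O(\omega)$. So Lemma~\ref{local} applies.

Let us show that $\tilde H$ is purely singular. Let $\mathcal L_k$ be the space of $f\in L^2(\R)$ with
$\supp\hat f\subseteq[-2N_k,2N_k]$. The self-adjoint operator $V_k$ vanishes on $\mathcal L_{k-1}$,
while $U_j$ is the identity on $\mathcal L_{k-1}^\perp$ for $j<k$. So these operators commute, and by
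induction
$$
\tilde H_k:=X+V_3+\dots+V_k=\mathcal U_kX\mathcal U_k^*,\qquad\mathcal U_k=U_3\cdots U_k .
$$
On $\mathcal L_{i-1}$, the operator $U_i^*$ acts as multiplication by
$\cos\vartheta_i-e^{iN_ix}\sin\vartheta_i$, where the $i$ in front of $N_i$ is the imaginary unit, and
it maps this space into $\mathcal L_i$. Let $g\in\mathcal L_j$ and
$g_0=\mathcal U_j^*g\in\mathcal L_j$. For $k>j$, the spectral measure of $g$ with respect to
$\tilde H_k$ is
$$
|\mathcal U_k^*g(x)|^2\,dx=|g_0(x)|^2\prod_{l=j+1}^k\bigl(1-\sin(2\vartheta_l)\cos N_lx\bigr)\,dx .
$$
These measures converge to the spectral measure of $g$ with respect to $\tilde H$. The function $g_0$
is continuous and $\sum\sin^2(2\vartheta_l)=\infty$, so the limit is singular. Since
$\bigcup_j\mathcal L_j$ is dense, $\cH_{\rm ac}(\tilde H)=\{0\}$.

Now let $f\in\cH_{\rm ac}(H)$. By Lemma~\ref{local} and Pearson's theorem,
$e^{it\tilde H}\zeta e^{-itH}f$ converges to an element of $\cH_{\rm ac}(\tilde H)$. Thus
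$\zeta(H_0)e^{-itH}f\to0$. Since $V$ is compact, so is $\zeta(H)-\zeta(H_0)$, and therefore
$$
\|\zeta(H)f\|=\lim_{t\to\infty}\|\zeta(H_0)e^{-itH}f\|=0 .
$$
As $\zeta$ is nonzero in a neighborhood of $[-\frac12,\frac12]$, the operator $H$ has no absolutely
continuous spectrum there.
\end{proof}

\end{document}
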